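\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}

\newcommand{\move}[1]{\xrightarrow{\;#1\;}}

\begin{document}

\title{Uniform growth rate from Pascal's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Rafi and Tao bounded the growth rate of a group in terms of the largest
number of generators that fail to commute with any one generator. They gave
similar bounds for labeled trivalent graphs under splits and for
triangulations under flips. We obtain all three results, with smaller
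constants, from one short induction. It tracks only the ways in which a
sequence of moves can begin, and it needs no normal form or encoding.
\end{abstract}

\section{Introduction}

Let $G$ be a group with a finite generating set $S$, and let $B_R(G)$ be
the set of products of at most $R$ generators and inverses of generators.
The \emph{growth rate} of $G$ with respect to $S$ is
\[
  h_G=\lim_{R\to\infty}\frac{\log\#B_R(G)}{R}.
\]
Prompted by a remark of Thurston about mapping class groups, Rafi and Tao
\cite{RT14} proved that $h_G\le\log(2c_0+2)+1$ whenever each generator
commutes with all but at most $c_0$ of the others, however large $S$ may
be. We give a short proof of their theorem, in a slightly stronger form.

\begin{introthm}\label{Thm:IntroCommute}
Suppose that each element of $S$ commutes with all but at most $c_0$
elements of $S$. Then $h_G\le\log(2c_0+1)+1$.
\end{introthm}

The idea is to count the elements of $B_R(G)$ whose words of length at most
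$R$ can begin only with letters from a prescribed set $A$. Pick $s\in A$
and such an element. If none of its words begins with $s$, delete $s$ from
$A$. Otherwise cancel $s$ on the left. This lowers $R$ by one, and the only
new first letters are ones that do not commute with $s$. The two cases are
the two terms of Pascal's rule.

As observed in \cite[\S1]{RT14}, one can take $c_0=3$ for the extended
Lickorish generators of a mapping class group and $c_0=7$ for the local
Nielsen generators of $\operatorname{Aut}(\mathrm F_n)$. This gives:

\begin{introcor}
With these generators, the mapping class group of a surface of any genus
and any number of punctures has growth rate at most $\log 7+1$, and
$\operatorname{Aut}(\mathrm F_n)$ has growth rate at most $\log 15+1$.
\end{introcor}

\subsection{Evolving structures}

The same induction applies to objects that change by local moves, in the
spirit of Sleator, Tarjan and Thurston \cite{STT92}. The terms in the next
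two statements are defined in Section~\ref{Sec:Graph}.

\begin{introthm}\label{Thm:IntroGraph}
For any group $G$ and any $G$--labeled trivalent graph $\Gamma$, the set
$B_R(\Gamma)$ of $G$--labeled graphs within $R$ splits of $\Gamma$
satisfies
\[
  \limsup_{R\to\infty}\frac{\log\#B_R(\Gamma)}{R}\le\log 20+1<3\log 4.
\]
\end{introthm}

\begin{introthm}\label{Thm:IntroTriangle}
For any triangulation $T$ of a surface of finite type, the set $B_R(T)$ of
homotopy classes of triangulations within $R$ diagonal flips of $T$
satisfies
\[
  \limsup_{R\to\infty}\frac{\log\#B_R(T)}{R}\le\log 5+1.
\]
\end{introthm}

In \cite{RT14} the bound is $3\log4$ in both cases. The two statements are
written there with limits, but what is proved, there as here, is a bound on
the upper limit.

\subsection{Remarks and references}

For groups, Rafi and Tao pass to a right-angled Artin group. They reorder
each word according to a changing numbering of the generators, encode the
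result by a monotone sequence, and show how to decode it. For graphs they
construct a second reordering, encoding and decoding, following
\cite{STT92}. For triangulations they show that a dual graph labeled by the
fundamental group determines the homotopy class. Here the single inclusion
\eqref{Eq:Step} replaces both encodings, and triangulations are counted
directly. What we keep from \cite{RT14} is the observation that splits
along disjoint edges commute, which we reprove as Lemma~\ref{Lem:Commute}.

For groups there is also an analytic route. Let $I$ be the independence
polynomial of the graph that joins non-commuting generators. The growth
series of the associated right-angled Artin group is $1/I(-2t/(1+t))$; see
\cite{CF69,AP14,BHS19}. For $c_0\ge2$, Shearer's bound \cite{She85,SS05}
says that $I$ has no zero of modulus less than
$\lambda=(c_0-1)^{c_0-1}/c_0^{c_0}$. These two theorems together give
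$h_G\le\log(2/\lambda-1)$, a better constant than ours. For $c_0=2$ this is
the value $\log 7$ found for locally free groups by Vershik, Nechaev and
Bikbov \cite{VNB99}. Likewise, a specialized encoding in \cite{STT92} gives
a better constant for combinatorial triangulations of the sphere. Our aim
is a simple proof, and we use none of these results.

The arguments closest to ours come from the Lov\'asz local lemma. There a
sequence of moves is arranged into layers of commuting moves, as in the
normal form of Cartier and Foata \cite{CF69}, and the sequences of layers
are then counted \cite{KS11,Kol15}. In particular, condition~(b) below is a
variant of Kolmogorov's weak commutativity \cite{Kol15}. Inductions that
delete one site at a time are standard in that subject and in Dobrushin's
treatment of polymer models; see \cite{SS05}. Forbidding a move until a
conflicting move has been made is the idea behind Godefroid's sleep sets
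\cite{God96}. Our simplification is to run such an induction on the
endpoints themselves, sorted by their possible first moves. No sequence
then has to be put in order, and only the first two moves of a path are
ever exchanged.

\section{Uniform growth rates}

\subsection{Preliminaries}

A \emph{system of moves} is a directed graph, possibly infinite, in which
every arrow is assigned an element of a finite set $E$. We call the
vertices \emph{states}, the arrows \emph{moves}, and the elements of $E$
\emph{sites}. A move from $x$ to $y$ at the site $e$ is written
$x\move{e}y$. The \emph{first site} of a nonempty directed path is the site
of its first move. Let $B_R(x)$ be the set of endpoints of directed paths
of length at most $R$ starting at $x$.

Given integers $q\ge1$ and $d\ge0$, we say that the system has \emph{type
$(q,d)$} if the following two conditions hold.
\begin{enumerate}
\item[(a)] From each state there are at most $q$ moves at each site.
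\item[(b)] For each move $x\move{e}y$ there is a set $N(x,e,y)$ of at most
$d$ sites with this property: for every move $y\move{f}z$ with
$f\notin N(x,e,y)$, some path of length two from $x$ to $z$ has first site
$f$.
\end{enumerate}
There is never a need to put $e$ itself in $N(x,e,y)$, because for $f=e$
the path $x\move{e}y\move{f}z$ already has first site $f$.

We write $\overline g$ for the inverse of a group element $g$, and
$\overline S$ for the set of inverses of elements of $S$.

\subsection{First moves}

\begin{theorem}\label{Thm:Count}
In a system of type $(q,d)$, every state $x$ satisfies
\[
  \#B_R(x)\le q^R\binom{\#E+(d+1)R}{R}\qquad\text{for all }R\ge0,
\]
and hence
\[
  \limsup_{R\to\infty}\frac{\log\#B_R(x)}{R}\le\log\big(q(d+1)\big)+1.
\]
\end{theorem}

Theorem~\ref{Thm:IntroCommute} is the case of a Cayley graph.

\begin{corollary}
If each element of $S$ commutes with all but at most $c_0$ elements of $S$,
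then $h_G\le\log(2c_0+1)+1$.
\end{corollary}

\begin{proof}
Take the elements of $G$ as states, $E=S\cup\overline S$, and the moves
$g\move{s}gs$. Let $N(g,s,gs)$ consist of the elements of $E$ that do not
commute with $s$. There are at most $2c_0$ of them, and for any other
$t\in E$ we have the path $g\move{t}gt\move{s}gst$. So the system has type
$(1,2c_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Count}]
For $A\subset E$, let $B_R(x,A)$ be the set of $z\in B_R(x)$ such that
\emph{every} nonempty path of length at most $R$ from $x$ to $z$ has its
first site in $A$. Thus $B_R(x,E)=B_R(x)$. We claim that for every state
$x$ and all integers $k,R\ge0$,
\begin{equation}\label{Eq:Claim}
  \#A\le k\quad\Longrightarrow\quad
  \#B_R(x,A)\le q^R\binom{M}{R},\qquad\text{where } M=k+(d+1)R.
\end{equation}
We use induction on $M$. If $R=0$ or $A=\emptyset$, then
$B_R(x,A)\subset\{x\}$ and the claim holds. Otherwise fix $e\in A$. Then
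\begin{equation}\label{Eq:Step}
  B_R(x,A)\ \subset\ B_R\big(x,A\setminus\{e\}\big)\ \cup
  \bigcup_{y\,:\,x\move{e}y}B_{R-1}\big(y,A\cup N(x,e,y)\big).
\end{equation}
Indeed, let $z$ lie in $B_R(x,A)$ but not in $B_R(x,A\setminus\{e\})$. Some
path of length at most $R$ from $x$ to $z$ begins with a move $x\move{e}y$,
so $z\in B_{R-1}(y)$. Consider any nonempty path of length at most $R-1$
from $y$ to $z$, and suppose that its first site $f$ is not in $N(x,e,y)$.
Put the move $x\move{e}y$ in front of it and apply (b) to the first two
moves. The result is a path of length at most $R$ from $x$ to $z$ with
first site $f$, so $f\in A$. This proves \eqref{Eq:Step}.

Replacing $(k,R)$ by either $(k-1,R)$ or $(k+d,R-1)$ lowers $M$ by exactly
one. So \eqref{Eq:Step}, condition (a) and the induction hypothesis give
\[
  \#B_R(x,A)\le q^R\binom{M-1}{R}+q\cdot q^{R-1}\binom{M-1}{R-1}
  =q^R\binom{M}{R}.
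\]
This proves \eqref{Eq:Claim}. Taking $A=E$ and $k=\#E$ gives the first
assertion. Since $\binom MR\le M^R/R!$ and $\log R!\ge R\log R-R$, it
follows that
\[
  \frac{\log\#B_R(x)}{R}\le\log q+\log\Big(d+1+\frac{\#E}{R}\Big)+1,
\]
which gives the second.
\end{proof}

\section{Evolving structures on \texorpdfstring{$G$}{G}--labeled graphs}
\label{Sec:Graph}

We restate the definitions of \cite[\S3]{RT14} in terms of half-edges. Let
$G$ be a group and $\Gamma$ a finite trivalent graph, with loops and
multiple edges allowed. For a half-edge $a$, let $a^*$ be the other half of
the same edge. A \emph{$G$--labeling} assigns an element $g_a\in G$ to each
half-edge $a$, subject to $g_{a^*}=\overline{g_a}$. One reads $g_a$ as the
label of the edge when it is oriented so that $a$ is its initial half. Thus
this is the same as labeling oriented edges, up to reversing edges and
inverting their labels.

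To \emph{multiply} the half-edge $a$ by $\gamma\in G$ is to replace $g_a$
by $\gamma g_a$, and accordingly $g_{a^*}$ by $g_{a^*}\overline\gamma$.
Multiplications of distinct half-edges commute. This is clear if they lie
on different edges. If $a$ is multiplied by $\gamma$ and $a^*$ by $\delta$,
then $g_a$ becomes $\gamma g_a\overline\delta$ in either order.

Let $e$ be an edge whose halves $u$ and $u^*$ are attached to the vertices
$v$ and $w$. A \emph{split} along $e$ is one of the following operations.
\begin{itemize}
\item \emph{Double split}, when $v\ne w$. Choose a half-edge $a\ne u$ at
$v$ and a half-edge $b\ne u^*$ at $w$. Reattach $a$ to $w$ and multiply it
by $\overline{g_u}$. Reattach $b$ to $v$ and multiply it by $g_u$.
\item \emph{Loop split}, when $v=w$. Multiply the third half-edge at $v$ by
$g_u$ or by $\overline{g_u}$.
\end{itemize}
There are at most four splits along each edge. We regard the sets of
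vertices, edges and half-edges as fixed, so that a split changes only
attachments and labels. Identifying isomorphic labeled graphs afterwards
can only decrease $\#B_R(\Gamma)$.

The following statement contains Theorem~\ref{Thm:IntroGraph}; note that
$3\log4-\log20=\log 3.2>1$.

\begin{theorem}\label{Thm:Graph}
If $\Gamma$ has $m$ edges, then $\#B_R(\Gamma)\le4^R\binom{m+5R}{R}$, and
$\limsup_{R\to\infty}\frac1R\log\#B_R(\Gamma)\le\log20+1$.
\end{theorem}

Condition (b) comes from the next lemma.

\begin{lemma}\label{Lem:Commute}
Let $\Gamma_0\move{e}\Gamma_1\move{f}\Gamma_2$ be splits along edges $e$
and $f$ that have no common vertex in $\Gamma_1$. Then $\Gamma_2$ can also
be obtained from $\Gamma_0$ by a split along $f$ followed by a split along
$e$.
\end{lemma}

\begin{proof}
Let $H_e$ and $H_f$ be the sets of half-edges attached in $\Gamma_1$ to the
endpoints of $e$ and of $f$, respectively. They are disjoint. A split along
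$e$ preserves the endpoints of $e$ and the set of half-edges attached to
them, and it reattaches and multiplies only members of that set, which is
$H_e$. Both halves of $f$ lie in $H_f$. Hence the split along $e$ changes
neither the label of $f$ nor the way $H_f$ is attached. The same holds with
$e$ and $f$ exchanged. The choices that define the two splits can therefore
be made in the opposite order, and they prescribe the same reattachments
and the same multiplications as before. Since $H_e\cap H_f=\emptyset$, the
operations of one split commute with those of the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Graph}]
Take the labeled graphs as states, the edges as sites, and the splits as
moves. Let $N(\Gamma_0,e,\Gamma_1)$ consist of the edges other than $e$
that share a vertex with $e$ in $\Gamma_1$. There are at most four of them.
By Lemma~\ref{Lem:Commute} the system has type $(4,4)$, and
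Theorem~\ref{Thm:Count} applies.
\end{proof}

\subsection{Triangulations of a surface}

Let $\Sigma$ be a surface of finite type, and fix a finite set of vertices
that includes the punctures. If an edge $e$ of a triangulation is a side of
two distinct triangles, then gluing them along $e$ gives a quadrilateral.
The \emph{diagonal flip} at $e$ exchanges $e$ for the other diagonal of
this quadrilateral. We consider triangulations up to homotopy fixing the
vertices. Allowing the vertices to move, or allowing only simplicial
triangulations, can only decrease $\#B_R(T)$.

The following statement contains Theorem~\ref{Thm:IntroTriangle}.

\begin{theorem}
If $T$ has $m$ edges, then $\#B_R(T)\le\binom{m+5R}{R}$, and
$\limsup_{R\to\infty}\frac1R\log\#B_R(T)\le\log5+1$.
\end{theorem}

\begin{proof}
Let $E=\{1,\dots,m\}$. A state is a homotopy class of triangulations with
edges numbered by $E$. The move at the site $e$, when it exists, flips the
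edge numbered $e$ and gives its number to the new diagonal. Number the
edges of $T$ arbitrarily. Forgetting the numbers maps the ball of radius
$R$ about this state onto $B_R(T)$.

For a flip $T_0\move{e}T_1$, let $N(T_0,e,T_1)$ be the set of numbers on
the four sides of its quadrilateral. Suppose that $T_1\move{f}T_2$ is a
flip with $f\ne e$ and $f\notin N(T_0,e,T_1)$. Then $f$ is not a side of
either triangle created by the first flip. So the two triangles of $T_1$
adjacent to $f$ are already triangles of $T_0$, and the two flips take
place in quadrilaterals with disjoint interiors. They can therefore be
performed in the opposite order with the same result. The system has type
$(1,4)$, and Theorem~\ref{Thm:Count} applies.
\end{proof}

\begin{thebibliography}{VNB99}

\bibitem[AP14]{AP14}
Jayadev~S. Athreya and Amritanshu Prasad.
\newblock Growth in right-angled groups and monoids.
\newblock {\tt arXiv:1409.4142}, 2014.

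\bibitem[BHS19]{BHS19}
Laurent Bartholdi, Henrika H\"arer, and Thomas Schick.
\newblock Right angled Artin groups and partial commutation, old and new.
\newblock {\tt arXiv:1904.12151}, 2019.

\bibitem[CF69]{CF69}
Pierre Cartier and Dominique Foata.
\newblock {\em Probl\`emes combinatoires de commutation et
r\'earrangements}.
\newblock Lecture Notes in Mathematics 85. Springer, 1969.

\bibitem[God96]{God96}
Patrice Godefroid.
\newblock {\em Partial-order methods for the verification of concurrent
systems}.
\newblock Lecture Notes in Computer Science 1032. Springer, 1996.

\bibitem[Kol15]{Kol15}
Vladimir Kolmogorov.
\newblock Commutativity in the algorithmic Lov\'asz local lemma.
\newblock {\tt arXiv:1506.08547}, 2015.

\bibitem[KS11]{KS11}
Kashyap Kolipaka and Mario Szegedy.
\newblock Moser and Tardos meet Lov\'asz.
\newblock In {\em Proceedings of the 43rd ACM Symposium on Theory of
Computing}, pages 235--244, 2011.

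\bibitem[RT14]{RT14}
Kasra Rafi and Jing Tao.
\newblock Uniform growth rate.
\newblock {\tt arXiv:1407.6701}, 2014.

\bibitem[She85]{She85}
James~B. Shearer.
\newblock On a problem of Spencer.
\newblock {\em Combinatorica}, 5(3):241--245, 1985.

\bibitem[SS05]{SS05}
Alexander~D. Scott and Alan~D. Sokal.
\newblock The repulsive lattice gas, the independent-set polynomial, and
the Lov\'asz local lemma.
\newblock {\em J. Stat. Phys.}, 118:1151--1261, 2005.

\bibitem[STT92]{STT92}
Daniel~D. Sleator, Robert~E. Tarjan, and William~P. Thurston.
\newblock Short encodings of evolving structures.
\newblock {\em SIAM J. Discrete Math.}, 5(3):428--450, 1992.

\bibitem[VNB99]{VNB99}
A.~M. Vershik, S.~Nechaev, and R.~Bikbov.
\newblock Statistical properties of braid groups in locally free
approximation.
\newblock {\tt arXiv:math/9905190}, 1999.

\end{thebibliography}

\end{document}
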